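\documentclass[prl,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\EB}{\mathrm{EB}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dla}{\langle\!\langle}
\newcommand{\dra}{\rangle\!\rangle}
\newcommand{\hf}{\tfrac12}
\begin{document}

\title{Weak Ergodicity Breaking with Interactions: a Many-Clock Random Walk Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous time random walk (CTRW) with infinite mean waiting time has
random occupation fractions, which follow the Lamperti law found by Bel and
Barkai. We extend this theory to any finite number of interacting particles,
each with its own clock. We prove that the occupation fractions have a joint
limit law that depends only on the Boltzmann measure and the waiting time
exponents. The Bel--Barkai law holds for a tagged particle on a site if and
only if the occupation of that site is independent of the other particles in
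equilibrium. Otherwise the fluctuations are strictly larger. For two
particles with an arbitrary interaction we find the variance of every time
average explicitly. For many particles we derive a variational principle and
two-sided bounds, which give the exact variance for the Curie--Weiss
magnetization in the thermodynamic limit.
\end{abstract}
\pacs{05.40.Fb, 05.20.-y, 02.50.Ey}
\maketitle

Statistical mechanics lets us replace the time average of one system by an
average over an ensemble. This step fails when the system is trapped for
times of infinite mean, a situation Bouchaud called weak ergodicity breaking
\cite{Bouchaud}. Bel and Barkai \cite{BB} found that the fraction of time a
confined CTRW spends on a site stays random, and follows a Lamperti law
\cite{Lamperti} whose parameter is set by the Boltzmann weight of the site.
They obtained this for unbiased and uniformly biased walks, and tested it
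numerically in a harmonic well. The law has since been extended to general
observables and to arbitrary irreducible jump chains \cite{RB,DGB}, where it
coincides with the multiray arcsine law of Barlow, Pitman and Yor \cite{BPY}.
Functional and multiscale versions are known for intermittent maps
\cite{Sera} and for time-changed regenerative processes \cite{Yamato}. All
these results rest on a single sequence of renewals or returns.

An interacting system has no such sequence. When every particle has its own
clock, a jump of one particle does not reset the others, and a trapped
particle exerts a frozen force on those still moving. Sanders {\it et al.}
\cite{Sanders} studied this dynamics for hard-core particles, and obtained the
tracer displacement from scaling arguments and simulations. Independent power
law clocks have also been used in the voter model \cite{TM}, and separate
clocks have been treated exactly for components that do not interact
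\cite{BMR}. We know of no result on the distribution of time averages when
they do interact. The purpose of this Letter is to supply one. We state three
results, prove them, and then apply them to hard-core walkers and to a magnet.

We first fix notation and recall the one-particle law. The configuration
$x=(x_1,\dots,x_N)$ ranges over a finite set $\Omega$, which may exclude
overlaps of hard cores. Its Boltzmann probability is
$P_B(x)=e^{-E(x)/T}/Z$, with an arbitrary energy $E$. We write
$\langle f\rangle_B$ for the Boltzmann average, $(f,g)=\langle fg\rangle_B$,
and $\|\cdot\|$ for the corresponding norm. If $\overline p_x$ is the fraction
of the interval $(0,t)$ spent in $x$, the time average of an observable is
$\overline O=\sum_xO(x)\overline p_x$. For $N=1$ the occupation fraction of a
site of Boltzmann probability $P$ has the limiting density
\begin{equation}
\frac{\sin\pi\alpha}{\pi}\,
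\frac{{\cal R}\,p^{\alpha-1}(1-p)^{\alpha-1}}
{{\cal R}^2(1-p)^{2\alpha}+p^{2\alpha}
+2{\cal R}\,p^\alpha(1-p)^\alpha\cos\pi\alpha},
\qquad {\cal R}=\frac{P}{1-P}.
\label{BB}
\end{equation}
We measure ergodicity breaking by the part of the thermal variance that
survives time averaging,
\begin{equation}
\EB=\lim_{t\to\infty}\frac{{\rm Var}\,\overline O}{{\rm Var}_B\,O}.
\end{equation}
For one particle, $\EB=1-\alpha$ for every nonconstant observable
\cite{RB,DGB}.

In our model particle $i$ carries a renewal clock, started at time zero, whose
waiting times have a probability density $\psi_i$ with
\begin{equation}
\Psi_i(t)=\int_t^\infty\psi_i(t')\,\dd t'\sim
\frac{A_i\,t^{-\alpha_i}}{\Gamma(1-\alpha_i)},\qquad 0<\alpha_i<1 .
\end{equation}
The clocks are independent. At each tick of clock $i$ the configuration is
updated with a stochastic matrix $Q_i$, which changes only $x_i$ but may depend
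on all coordinates. A move may be rejected, and the clock is renewed in either
case. We make three assumptions. Each $Q_i$ leaves $P_B$ invariant, for which
detailed balance suffices. Repeated use of $Q_i$ connects any two
configurations that differ only in $x_i$. The $Q_i$ together connect $\Omega$.
The initial configuration is arbitrary. Periodic $Q_i$ are allowed, so $N=1$
includes the walks of Ref.~\cite{BB} in any potential.

Our first result is the limit law. Let $\Pi_if$ be the Boltzmann average of $f$
over $x_i$, with the other coordinates fixed. For a set $S$ of particles, let
$\Pi_S$ be the orthogonal projector on the functions fixed by all $\Pi_i$,
$i\in S$. It is the stochastic matrix that equilibrates the particles in $S$
while the rest are frozen. Thus $\Pi_\emptyset=1$ and
$\Pi_{\rm all}f=\langle f\rangle_B$. Let $R_1,\dots,R_N$ be independent random
sets, $R_i$ being the closed range of an $\alpha_i$-stable subordinator. They
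describe the ticks on the scale of the measurement time, and $\E$ denotes the
average over them. For an interval $I$, let $S(I)$ be the set of $i$ for which
$R_i$ meets $I$. Cut $[a,b]$ into consecutive cells $I_1,\dots,I_n$ and put
\begin{equation}
\Pi(a,b)=\lim_{{\rm mesh}\to0}\Pi_{S(I_1)}\Pi_{S(I_2)}\cdots\Pi_{S(I_n)} .
\label{Pi}
\end{equation}
We show that this limit exists almost surely, and that for
$0<u_1<\dots<u_m$ and any configurations $x^1,\dots,x^m$,
\begin{equation}
\lim_{t\to\infty}{\rm Prob}\{x(tu_k)=x^k,\ k=1,\dots,m\}
=P_B(x^1)\,\E\prod_{k=1}^{m-1}\Pi(u_k,u_{k+1})_{x^kx^{k+1}} .
\label{fdd}
\end{equation}
Consequently the occupation fractions converge jointly in distribution, and
the limit law is determined by the moments
\begin{equation}
\langle\overline O^{\,m}\rangle=m!\int_{0<u_1<\dots<u_m<1}
\E\,\big\langle O\,\Pi(u_1,u_2)\,O\cdots\Pi(u_{m-1},u_m)\,O\big\rangle_B\,
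\dd u_1\cdots\dd u_m .
\label{mom}
\end{equation}
The law depends only on $P_B$ and the exponents $\alpha_i$. The jump rules, the
amplitudes $A_i$ and the initial state all drop out. For $N=1$,
Eq.~(\ref{fdd}) assigns independent Boltzmann positions to the gaps of $R_1$,
which is the representation of Eq.~(\ref{BB}) given in Ref.~\cite{BPY}. From
now on time averages are taken in the limit $t\to\infty$, and
$\langle O\rangle_B=0$.

The second result is a variational principle for the variance. Attach to each
particle an independent auxiliary variable $y_i\ge0$ with law
$\dd\mu_i=y^{-\alpha_i}e^{-y}\dd y/\Gamma(1-\alpha_i)$, and let
$\dla\cdot\dra$ be the average over $x$ and $y$. Then
\begin{equation}
\langle\overline O^{\,2}\rangle=\max_\Phi\,
\dla\,2O\Phi-\Phi^2-\sum_iy_i(\partial_{y_i}\Phi)^2\,\dra ,
\qquad (1-\Pi_i)\Phi=0\ \mbox{ at }\ y_i=0 ,
\label{var}
\end{equation}
where $\Phi(x,y)$ ranges over the functions for which the quadratic terms are
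finite and the $N$ boundary conditions hold. The maximum is positive unless
$O=0$, so no nonconstant observable is ergodic. With
$\gamma_i=\alpha_i/(1-\alpha_i)$, Eq.~(\ref{var}) gives
\begin{equation}
2(O,g)-\|g\|^2-\sum_i\gamma_i\|g_i\|^2\ \le\
\langle\overline O^{\,2}\rangle\ \le\ \big(O,(1+{\cal G})^{-1}O\big),
\qquad {\cal G}=\sum_i\gamma_i(1-\Pi_i),
\label{bounds}
\end{equation}
for every sum $g=\sum_ig_i(x_i)$ of one-particle functions. The lower bound is
static. In the upper bound, $-{\cal G}$ generates ordinary Markovian heat-bath
dynamics with rates $\gamma_i$.

The principle also decides when the Bel--Barkai law is valid. For a nonzero
centered observable $f(x_1)$ of a tagged particle,
\begin{equation}
\EB\ge1-\alpha_1,\qquad\mbox{with equality if and only if }\ \Pi_1f=0 .
\label{rigid}
\end{equation}
Moreover, {\em the fraction of time that particle $1$ spends on a site follows
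Eq.~(\ref{BB}), with $\alpha=\alpha_1$, if and only if its presence on that site
is independent of $(x_2,\dots,x_N)$ under $P_B$.} The effect of an interaction
therefore cannot be absorbed in a potential of mean force.

The third result is the exact variance for $N=2$. Let $f_l$ and $g_l$ be
orthonormal bases for the centered functions of $x_1$ and of $x_2$. As in the
theory of the two-component Gibbs sampler \cite{LWK}, a singular value
decomposition lets us choose them so that $\Pi_1f_l=\rho_lg_l$ and
$\Pi_2g_l=\rho_lf_l$. A basis function without a partner has $\rho_l=0$. Since
$\Omega$ is connected, these canonical correlations satisfy $0\le\rho_l<1$.
Write $O=\sum_l(a_lf_l+b_lg_l)+O_\perp$, with $\Pi_1O_\perp=\Pi_2O_\perp=0$.
Put $\bar\alpha=(\alpha_1+\alpha_2)/2$ and $\Delta=(\alpha_1-\alpha_2)/2$, and
define $\phi\in[0,\hf)$ by
\begin{equation}
\sin^2\pi\phi=(1-\rho^2)\sin^2\pi\Delta+\rho^2\sin^2\pi\bar\alpha .
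\label{phi}
\end{equation}
Then
\begin{gather}
\langle\overline O^{\,2}\rangle=\sum_l\big[a_l^2C_1(\rho_l)+b_l^2C_2(\rho_l)
+2a_lb_lC_{12}(\rho_l)\big]+C_0\|O_\perp\|^2,
\label{two}\\
C_1(\rho)=1-\alpha_1+\rho^2\,
\frac{\Gamma(1+\Delta+\phi)\,\Gamma(1+\Delta-\phi)}
{\Gamma(\alpha_1)\,\Gamma(1-\alpha_2)},\qquad
C_{12}(\rho)=\rho\,(1-\bar\alpha^2+\phi^2).
\label{C}
\end{gather}
Here $C_2$ is $C_1$ with the particles interchanged, and
$C_0=\int_0^1{\rm I}_u(\alpha_1,1-\alpha_1)\,{\rm I}_u(\alpha_2,1-\alpha_2)\,\dd u$,
where ${\rm I}_u$ is the regularized incomplete beta function. For equal
exponents and $O=f_l$ the result is
\begin{equation}
\EB=1-\alpha+\frac{\rho_l}{\pi}\arcsin(\rho_l\sin\pi\alpha).
\label{arcsin}
\end{equation}

We turn to the proofs, beginning with Eq.~(\ref{fdd}). We use the following
standard facts \cite{Bertoin,MO}. The set $R_i$ is the zero set of a squared
Bessel process $\xi_i$ of dimension $2-2\alpha_i$, started at zero. It is
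closed, nowhere dense and scale invariant, and it almost surely misses any
given $u>0$. Its first point after $u$ is $u(1+W)$, where $W$ has density
\begin{equation}
\frac{\sin\pi\alpha}{\pi}\,\frac{w^{-\alpha}}{1+w}\quad(w>0),
\qquad\mbox{so that}\quad \E\,\frac1{1+W}=\alpha ,
\label{W}
\end{equation}
with index $\alpha=\alpha_i$. From that point on, $R_i$ is a fresh copy of
itself. The summed waiting times converge to stable subordinators. Hence, for
finitely many given intervals $I$, the sets of clocks that tick in $tI$
converge jointly in law to the $S(I)$.

The matrices $Q_i$ and $\Pi_S$ are contractions in the Boltzmann norm. For
$i\in S$ and $S'\subset S$, the projector $\Pi_S$ absorbs $Q_i$ and $\Pi_{S'}$
on either side. Also $(\prod_{i\in S}\Pi_i)^K\to\Pi_S$ as $K\to\infty$
\cite{Halperin}, where the factors are in increasing order of $i$. Let
$\eta_K\to0$ bound the norm of the difference for all $S$. The argument has
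three steps.

(i) The product in Eq.~(\ref{Pi}) stabilizes. Every point of $[a,b]$ has a
neighborhood that meets only those $R_i$ which contain the point. By
compactness we can cut $[a,b]$ into finitely many blocks $B$, each containing a
point common to all $R_i$ with $i\in S(B)$. The cuts can be placed at rational
points outside $\bigcup_iR_i$. When the mesh is fine enough, each cut can be
shifted to a grid point without crossing any $R_i$. Every cell $I$ of a block
$B$ then has $S(I)\subset S(B)$, with equality for at least one cell. By
absorption the product equals $\prod_B\Pi_{S(B)}$, which does not depend on the
grid. Since $0$ lies in every $R_i$, we have $\Pi(0,b)=\Pi_{\rm all}$.

(ii) The microscopic order of ticks in shared cells is irrelevant. Suppose that
$S=S(B)$ has at least two elements. We claim that, for every $K$, the block
contains a stretch in which the $R_i$, $i\in S$, appear one at a time, in
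increasing order of $i$, for $K$ full rounds. Let $\zeta$ be the first time,
from the left end of $B$ on, at which all $\xi_i$ with $i\in S$ vanish. It lies
in $B$, before the right end. For each of the countably many choices of $S$ and
of the left end, $\zeta$ is a stopping time. After $\zeta$ the $R_i$, $i\in S$,
are therefore fresh independent copies. Divide $[\zeta+\epsilon,\zeta+2\epsilon]$
into $K|S|$ equal pieces, assigned cyclically to the members of $S$. Require
each $R_i$ to meet all its own pieces and no others. The density (\ref{W}) is
positive, so this event has positive probability, and by scaling the
probability does not depend on $\epsilon$. By Blumenthal's zero-one law the
event occurs for arbitrarily small $\epsilon$, which proves the claim.

Now give each cell a matrix $X_I$. If $S(I)$ has at most one element, let
$X_I=\Pi_{S(I)}$. Otherwise let $X_I$ be any product of the $Q_i$ and $\Pi_i$
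with $i\in S(I)$. On a fine enough grid the cells of the stretch contribute
$(\prod_{i\in S}\Pi_i)^K$. The other factors in the block are contractions
absorbed by $\Pi_S$, so the product over the block is within $\eta_K$ of
$\Pi_S$. The number of blocks does not depend on $K$. Hence, almost surely,
\begin{equation}
\sup\,\|X_{I_1}\cdots X_{I_n}-\Pi(a,b)\|\to0
\qquad\mbox{as the mesh tends to zero},
\label{robust}
\end{equation}
the supremum being over all such choices of the $X_I$.

(iii) A clock that ticks alone in a cell $tI$ acts as $\Pi_i$. Drop the index
$i$ and put $D=Q-\Pi$, so that $Q^n=\Pi+D^n$ for $n\ge1$. The matrix
$r(v)=\sum_{n\ge1}D^n\psi^{*n}(v)$ solves $r=D\psi+D\psi*r$. By the
Paley--Wiener theorem \cite{GLS}, such a solution is integrable on $(0,\infty)$
if $1-\hat\psi(s)D$ is invertible whenever ${\rm Re}\,s\ge0$, where $\hat\psi$
is the Laplace transform. This condition holds, because $\|D\|\le1$,
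$|\hat\psi(s)|<1$ for $s\ne0$, and $1$ is not an eigenvalue of $D$.

Suppose the first tick in the cell falls a time $\ell$ before its end. With
probability $\Psi(\ell)$ it is the only one. Otherwise the last tick comes a
time $v$ later, with density $\sigma(v)\Psi(\ell-v)$, where
$\sigma=\sum_{n\ge1}\psi^{*n}$. Given $v$, the mean of the product of the $Q$'s
is $\Pi+Dr(v)/\sigma(v)$. The expected distance of this conditional mean from
$\Pi$ is thus at most
\begin{equation}
\Psi(\ell)+\int_0^\ell\|r(v)\|\,\Psi(\ell-v)\,\dd v ,
\end{equation}
which tends to zero as $\ell\to\infty$ by dominated convergence. Bounded values
of $\ell$ have vanishing probability as $t\to\infty$. Indeed, the chance of a
tick in the last fraction $\epsilon$ of the cell has a limit that vanishes with
$\epsilon$.

To combine the steps, fix a grid on $[0,u_m]$ that contains the $u_k$.
Condition on the first and last tick of every clock in every cell, and on all
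ticks in the cells shared by several clocks. The remaining ticks in different
cells are independent, so the conditional transition matrix is a product of one
matrix per cell. By (iii), the matrices of cells with a single clock can be
replaced by $\Pi_i$ at a cost that vanishes as $t\to\infty$. What remains is a
product of the type in Eq.~(\ref{robust}). Its largest possible distance from
the corresponding product of projectors is a bounded function of the pattern of
active clocks, and this pattern converges in law. Letting $t\to\infty$ and then
refining the grid proves Eq.~(\ref{fdd}). The factor $P_B(x^1)$ comes from
$\Pi(0,u_1)=\Pi_{\rm all}$.

Integration over the $u_k$ gives Eq.~(\ref{mom}). The moments determine the law
because $\overline O$ is bounded, and the convergence is joint because every
linear combination of the $\overline p_x$ is some $\overline O$. For $m=2$,
scale invariance gives
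\begin{equation}
\langle\overline O^{\,2}\rangle=\int_0^1\E\,\big(O,\Pi(u,1)O\big)\,\dd u .
\label{second}
\end{equation}

To prove Eq.~(\ref{var}) we pass to logarithmic time, in which a self-similar
process becomes stationary \cite{Lamperti2}. Normalize $\xi_i$ to have
generator $y\partial_y^2+(1-\alpha_i)\partial_y$. Then
$Y_i(\tau)=e^{-\tau}\xi_i(e^\tau)$ is a stationary reversible diffusion with
law $\mu_i$, and its zeros are the logarithms of the points of $R_i$. Let
$-\Lambda_i$ be its generator, and $-\Lambda_i^0$ the generator of the same
process killed at zero. The quadratic form of $\Lambda_i$ is
$\int y\,v'^2\,\dd\mu_i$, and that of $\Lambda_i^0$ is its restriction to
functions with $v(0)=0$ \cite{FOT}. On functions of $x$ and $y$, define the
nonnegative self-adjoint operator
\begin{equation}
{\cal L}_i=\Pi_i\Lambda_i+(1-\Pi_i)\Lambda_i^0 .
\end{equation}
Its form is the $i$th gradient term of Eq.~(\ref{var}), with the $i$th boundary
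condition. The semigroup $e^{-\tau{\cal L}_i}$ runs $Y_i$ for a time $\tau$ and
applies $\Pi_i$ if $Y_i$ has hit zero. Therefore
\begin{equation}
\big(e^{-\tau{\cal L}_1/n}\cdots e^{-\tau{\cal L}_N/n}\big)^n
\label{trotter}
\end{equation}
is the average over the $Y_i$ of a product of the type in Eq.~(\ref{robust}),
with $X_I=\prod_{i\in S(I)}\Pi_i$.

We use the product formula of Kato and Masuda \cite{KM}. For finitely many
nonnegative self-adjoint operators whose form domains have a dense
intersection, it states that (\ref{trotter}) converges strongly to
$e^{-\tau{\cal L}}$, where ${\cal L}$ is the operator of the sum of the forms.
The intersection is dense here, since it contains all smooth functions with
compact support in $y\in(0,\infty)^N$. Comparing with Eq.~(\ref{robust}), we get
$\E(O,\Pi(e^{-\tau},1)O)=\dla Oe^{-\tau{\cal L}}O\dra$. With $u=e^{-\tau}$,
Eq.~(\ref{second}) becomes
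$\langle\overline O^{\,2}\rangle=\dla O(1+{\cal L})^{-1}O\dra$. This is positive
for $O\ne0$, and it equals the maximum in Eq.~(\ref{var}).

For the bounds put $h_i=(1+\Lambda_i^0)^{-1}1/(1-\alpha_i)$. The $\mu_i$-mean of
$(1+\Lambda_i^0)^{-1}1$ is the probability that $R_i$ misses $[U,1]$, with $U$
uniform on $(0,1)$. By Eq.~(\ref{W}) this is $1-\alpha_i$. So $h_i$ has mean
one, and $h_i(0)=0$. If $v(0)=0$, then
$\int v\,\dd\mu_i=(1-\alpha_i)\int(vh_i+yv'h_i')\,\dd\mu_i$, and the
Cauchy--Schwarz inequality gives
\begin{equation}
{\rm Var}_{\mu_i}v+\int y\,v'^2\,\dd\mu_i\ \ge\
\gamma_i\Big(\int v\,\dd\mu_i\Big)^2,
\qquad\mbox{with equality for }v=h_i .
\label{cs}
\end{equation}
The trial function $\Phi=\sum_ig_i(x_i)h_i(y_i)$ satisfies the boundary
conditions. Inserting it in Eq.~(\ref{var}) and using the equality case gives
the lower bound in Eq.~(\ref{bounds}).

For the upper bound take any admissible $\Phi$. Let $g(x)$ be its average over
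all the $y$'s, and $\Phi_i(x,y_i)$ its average over all of them except $y_i$.
Orthogonality and Jensen's inequality give
\begin{equation}
\dla\Phi^2+\sum_iy_i(\partial_{y_i}\Phi)^2\dra\ \ge\
\|g\|^2+\sum_i\dla(\Phi_i-g)^2+y_i(\partial_{y_i}\Phi_i)^2\dra .
\end{equation}
Applying the projector $1-\Pi_i$ to $\Phi_i$ and $g$ can only decrease the
$i$th term on the right. The function $(1-\Pi_i)\Phi_i$ vanishes at $y_i=0$ and
has $y_i$-mean $(1-\Pi_i)g$. By Eq.~(\ref{cs}), the $i$th term is therefore at
least $\gamma_i\|(1-\Pi_i)g\|^2$. Hence the functional in Eq.~(\ref{var}) is at
most $2(O,g)-(g,(1+{\cal G})g)$, and maximizing over $g$ gives the upper bound.

Next let $O=f(x_1)$. The trial function $\Phi_*=(1-\alpha_1)fh_1$ gives the
inequality in Eq.~(\ref{rigid}). If equality holds, $\Phi_*$ is the maximizer.
The first variation must then vanish in the admissible direction
$g(x_2,\dots,x_N)\prod_{j\ne1}h_j(y_j)$, for any $g$. This direction and
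$\Phi_*$ depend on disjoint sets of $y$'s, so the gradient terms do not
contribute, and the variation is $2\alpha_1(f,g)$. Hence $\Pi_1f=0$.

Conversely, suppose $\Pi_1f=0$. The blocks in which $R_1$ is absent leave $f$
unchanged, and any block in which it is present annihilates $f$. So
$\Pi(u,u')f=f$ if $R_1$ misses $[u,u']$, and $\Pi(u,u')f=0$ otherwise. This
gives equality in Eq.~(\ref{rigid}).

Now let $\theta$ be the indicator that particle $1$ is on a given site, and let
$P=\langle\theta\rangle_B$ and $f=\theta-P$. The condition $\Pi_1f=0$ says that
$\theta$ is independent of the other particles. If it holds, we can evaluate
the integrand of Eq.~(\ref{mom}) for $\theta$ from right to left. Before
averaging over the $R_i$ it equals $P^\nu$, where $\nu$ is the number of
distinct gaps of $R_1$ that contain the times $u_k$. This is the same as for
$N=1$, so Eq.~(\ref{BB}) holds. If the condition fails, the variance is strictly
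larger than the value $(1-\alpha_1)P(1-P)$ implied by Eq.~(\ref{BB}).

It remains to prove the two-particle formulas. By Eq.~(\ref{second}) we need
the mean of $\Pi(U,1)$. The spaces spanned by the pairs $f_l,g_l$ are mutually
orthogonal and invariant under $\Pi_1$ and $\Pi_2$. The part $O_\perp$ survives
only if both sets miss $[U,1]$, and by Eq.~(\ref{W}) this has probability
$C_0$. So it suffices to treat one pair $f,g$, with correlation $\rho$.

Let $v_1$ be the first point of $R_1$ after $U$, let $v_2$ be the first point of
$R_2$ after $v_1$, and continue alternately. Let $n$ be the number of these
points in $[U,1]$. If the two sets have no common point there, then $\Pi(U,1)$
is the alternating product $\Pi_1\Pi_2\Pi_1\cdots$ of $n$ factors, possibly
preceded by $\Pi_2$. Since $\Pi_2f=f$ and $\Pi_1g=g$,
\begin{equation}
(f,\Pi(U,1)f)=\rho^{2\lceil n/2\rceil},\qquad
(f,\Pi(U,1)g)=\rho^{1+2\lfloor n/2\rfloor}.
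\end{equation}
If they have a common point, then $n=\infty$ and $\Pi(U,1)=\Pi_{\rm all}$, so
these identities still hold. With $q_n={\rm Prob}\{v_n\le1\}$, their averages
are
\begin{equation}
C_1=1-(1-\rho^2)\sum_{m\ge0}\rho^{2m}q_{2m+1},\qquad
C_{12}=\rho\Big[1-(1-\rho^2)\sum_{m\ge0}\rho^{2m}q_{2m+2}\Big].
\label{series}
\end{equation}

The $v_n$ are iterated forward recurrence times, similar to those used for
logarithmic aging in Ref.~\cite{Lomholt}. Put $v_0=0$. The set that supplies
$v_{n+1}$ was last restarted at $v_{n-1}$. Hence $v_1=U(1+W_0)$ and
$v_{n+1}-v_n=(v_n-v_{n-1})W_n$. The $W_n$ are independent and have density
(\ref{W}), with index $\alpha_1$ for even $n$ and $\alpha_2$ for odd $n$.
Averaging over $U$ and $W_0$ gives
\begin{equation}
q_n=\alpha_1\,\E\,V_n^{-1},\qquad
V_n=1+W_1\big(1+W_2(1+\cdots(1+W_{n-1}))\big),\qquad V_1=1 .
\label{qn}
\end{equation}

We compute these averages with three classical integrals \cite{AAR}. Write
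$\Gamma(a\pm ik)$ for $\Gamma(a+ik)\Gamma(a-ik)$, and let
$\dd\varpi=\dd k/(2\pi|\Gamma(2ik)|^2)$ on $k>0$. The integrals are
\begin{align}
\int\frac{\dd s}{2\pi i}\,\Gamma(a+s)\Gamma(b+s)\Gamma(c-s)\Gamma(d-s)
&=\frac{\Gamma(a+c)\Gamma(a+d)\Gamma(b+c)\Gamma(b+d)}{\Gamma(a+b+c+d)},
\label{barnes}\\
\int\Gamma(a\pm ik)\Gamma(b\pm ik)\Gamma(c\pm ik)\,\dd\varpi
&=\Gamma(a+b)\Gamma(a+c)\Gamma(b+c),
\label{hahn}\\
\int\prod_{j=1}^4\Gamma(a_j\pm ik)\,\dd\varpi
&=\frac{\prod_{j<l}\Gamma(a_j+a_l)}{\Gamma(a_1+a_2+a_3+a_4)} .
\label{wilson}
\end{align}
In Barnes' lemma (\ref{barnes}), the vertical contour separates the two
families of poles. In the continuous dual Hahn integral (\ref{hahn}) and the
Wilson integral (\ref{wilson}), all parameters have positive real part.

Assume at first that $\bar\alpha<\hf$. For $j=1,2$ let $j'$ be the other index,
and for ${\rm Re}\,z>\hf-\bar\alpha$ define
\begin{gather}
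e_j(z,k)=\frac{\Gamma(z+\bar\alpha-\hf\pm ik)}{\Gamma(z)\,\Gamma(z+\alpha_j)},
\qquad
\lambda_j(k)=\frac{\sin\pi\alpha_j}{\pi}\,
\Gamma(\hf+\bar\alpha-\alpha_j\pm ik),\nonumber\\
\omega_j(k)=\frac{\Gamma(\hf-\bar\alpha\pm ik)\,
\Gamma(\hf+\alpha_j-\bar\alpha\pm ik)}{\Gamma(1-\alpha_{j'})} .
\end{gather}
The choice of $e_j$ is suggested by the known diagonalization of kernels
proportional to $1/(w+w')$ by Whittaker functions \cite{Olshanski}.
Equation (\ref{hahn}) gives $\int\omega_je_j\,\dd\varpi=1$ for every such $z$.

If $W$ has index $\alpha_j$ and is independent of $V\ge1$, the Mellin--Barnes
representation of $(1+WV)^{-z}$ gives
\begin{equation}
\E\,(1+WV)^{-z}=\frac{\sin\pi\alpha_j}{\pi\,\Gamma(z)}\int\frac{\dd s}{2\pi i}\,
\Gamma(s)\Gamma(z-s)\Gamma(1-\alpha_j-s)\Gamma(\alpha_j+s)\,\E\,V^{-s}.
\label{step}
\end{equation}
We may take $\hf-\bar\alpha<{\rm Re}\,s<\min({\rm Re}\,z,1-\alpha_j)$, a
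nonempty range because $|\Delta|<\hf$. By Eq.~(\ref{barnes}), the linear map
in Eq.~(\ref{step}) sends $e_j(\cdot,k)$ to $\lambda_j(k)\,e_{j'}(\cdot,k)$. The
integrals over $s$ and $k$ may be interchanged. Indeed, by Stirling's formula
the integrand is at most a polynomial times
$e^{-\pi|{\rm Im}\,s|-\pi\max(|{\rm Im}\,s|,k)}$.

Starting from the innermost factor in Eq.~(\ref{qn}) and applying this map
repeatedly, we obtain
\begin{equation}
\E\,V_{2m+1}^{-z}=\int\omega_1(\lambda_1\lambda_2)^me_1(z,k)\,\dd\varpi,\qquad
\E\,V_{2m+2}^{-z}=\int\omega_2\lambda_2(\lambda_1\lambda_2)^me_1(z,k)\,\dd\varpi .
\end{equation}
Put
\begin{equation}
G_\beta(k)=\Gamma(\hf+\beta\pm ik)\,\Gamma(\hf-\beta\pm ik)
=\frac{\pi^2}{\cosh^2\pi k-\sin^2\pi\beta},\qquad
c_0=\sin\pi\alpha_1\sin\pi\alpha_2 .
\end{equation}
Then $c_0=\sin^2\pi\bar\alpha-\sin^2\pi\Delta$ and
$\lambda_1\lambda_2=c_0G_\Delta/\pi^2<1$. Setting $z=1$ gives
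\begin{equation}
q_{2m+1}=\frac{\int\Gamma(\hf+\Delta\pm ik)\,G_{\bar\alpha}
(\lambda_1\lambda_2)^m\,\dd\varpi}{\Gamma(\alpha_1)\,\Gamma(1-\alpha_2)},\qquad
q_{2m+2}=\int G_{\bar\alpha}(\lambda_1\lambda_2)^{m+1}\,\dd\varpi .
\end{equation}

The series in Eq.~(\ref{series}) are now geometric, with positive terms. The
definition (\ref{phi}) yields
\begin{equation}
\frac1{1-\rho^2\lambda_1\lambda_2}=\frac{G_\phi}{G_\Delta},\qquad
(1-\rho^2)\,\frac{G_{\bar\alpha}G_\phi}{G_\Delta}=G_{\bar\alpha}-\rho^2G_\phi .
\end{equation}
For the odd terms, Eq.~(\ref{hahn}) gives
$\int\Gamma(\hf+\Delta\pm ik)G_\beta\,\dd\varpi
=\Gamma(1+\Delta+\beta)\Gamma(1+\Delta-\beta)$. At $\beta=\bar\alpha$ this is
$\alpha_1\Gamma(\alpha_1)\Gamma(1-\alpha_2)$, and the formula for $C_1$ follows.
For the even terms, Eq.~(\ref{wilson}) and the reflection formula give
\begin{equation}
(1-\rho^2)\sum_{m\ge0}\rho^{2m}q_{2m+2}
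=\frac{(1-\rho^2)c_0}{\pi^2}\int G_{\bar\alpha}G_\phi\,\dd\varpi
=\frac{(1-\rho^2)\,c_0\,(\bar\alpha^2-\phi^2)}
{\sin^2\pi\bar\alpha-\sin^2\pi\phi}=\bar\alpha^2-\phi^2 .
\end{equation}
This is the formula for $C_{12}$. It is symmetric in the two particles, so it
also gives the mean of $(g,\Pi(U,1)f)$.

The restriction $\bar\alpha<\hf$ is removed by analytic continuation at fixed
$\rho<1$. The density (\ref{W}) is holomorphic in $\alpha$. In a small complex
neighborhood of any real $\alpha\in(0,1)$, its absolute integral is at most
$1+\epsilon$. Since $V_n^{-1}\le1$, Eq.~(\ref{qn}) shows that the series
(\ref{series}) converge uniformly there once $\rho(1+\epsilon)<1$. They are
therefore real analytic on the whole square $0<\alpha_1,\alpha_2<1$. So are the
right sides of Eq.~(\ref{C}): they are even in $\phi$, and $\phi^2$ is an
analytic function of $\sin^2\pi\phi$, which stays below $1$. The two sides agree
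on an open set, hence everywhere. This completes the proofs.

As a first application, take two unbiased hard-core walkers with equal
exponents, $x_1<x_2$, on the sites $1,\dots,L$ with $L\ge3$. Moves onto an
occupied site or out of the box are rejected, so $P_B$ is uniform. Then
$\Pi_1x_1=x_2/2$ and $\Pi_2x_2=(x_1+L+1)/2$. The standardized positions thus
form a canonical pair with $\rho=1/2$, for every $L$. For the time averaged
position of either walker, Eq.~(\ref{arcsin}) gives
\begin{equation}
\EB=1-\alpha+\frac1{2\pi}\arcsin\Big(\frac{\sin\pi\alpha}{2}\Big).
\end{equation}
At $\alpha=1/2$ this is $7/12$, compared with $1/2$ for a walker on its own.

For two Ising spins with coupling $J>0$ we have $\rho=\tanh(J/T)$. As $T\to0$,
Eq.~(\ref{arcsin}) tends to $1$ for $\alpha\le1/2$, and to $2(1-\alpha)$ for
$\alpha>1/2$. The kink occurs at the known threshold above which two independent
stable sets intersect \cite{Hawkes}. Below it, time averaging removes none of
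the thermal variance of a tightly bound pair.

For many particles with equal exponents, consider an additive observable
$O=\sum_if_i(x_i)$ with centered $f_i$. Let $\chi=\|O\|^2/\sum_i\|f_i\|^2$ be
its reduced susceptibility. Choosing $g_i$ proportional to $f_i$ in
Eq.~(\ref{bounds}) and optimizing gives
\begin{equation}
\frac{\chi}{\chi+\gamma}\le\EB\le1,\qquad\gamma=\frac{\alpha}{1-\alpha},
\label{chi}
\end{equation}
for every $N$ and every interaction. In particular $\EB\to1$ whenever the
susceptibility diverges.

For the Curie--Weiss model the two bounds in Eq.~(\ref{bounds}) meet. Here
$x_i=\pm1$, the observable is $M=\sum_ix_i$, and $E=-JM^2/2N$. Put
$\kappa=J/T$. As $N\to\infty$, it is standard that $\chi\to\infty$ for
$\kappa\ge1$, while $\chi\to1/(1-\kappa)$ and $\langle M^6\rangle_B=O(N^3)$ for
$\kappa<1$ \cite{Ellis}. Since $\Pi_ix_i=\tanh[\kappa(M-x_i)/N]$,
\begin{equation}
\big|{\cal G}M-\gamma(1-\kappa)M\big|\le
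\gamma\Big[\kappa+\frac{\kappa^3(|M|+1)^3}{3N^2}\Big].
\end{equation}
For $\kappa<1$ the norm of the right side stays bounded, whereas $\|M\|$ grows
as $\sqrt N$. As $(1+{\cal G})^{-1}$ is a contraction, the upper bound on $\EB$
tends to $1/[1+\gamma(1-\kappa)]$. So does the lower bound in Eq.~(\ref{chi}).
Therefore
\begin{equation}
\lim_{N\to\infty}\EB=
\begin{cases}
\dfrac{1-\alpha}{1-\alpha J/T}, & T>J,\\[2mm]
1, & T\le J .
\end{cases}
\label{CW}
\end{equation}
The equilibrium phase transition thus appears directly in the scatter of time
averages.

In summary, Eqs.~(\ref{fdd}) and (\ref{mom}) carry the non-ergodic statistical
mechanics of the CTRW over to interacting systems. As for one particle, the only
inputs are the Boltzmann measure and the anomalous exponents. The Bel--Barkai
law is the case of a statistically independent particle, and it has the
smallest variance a tagged particle can have. Our results assume a finite
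configuration space, and take $t\to\infty$ before $N\to\infty$. We have
determined the interacting limit law through its moments, and have not found a
closed expression for its density. Already for two free symmetric spins with
$\alpha=1/2$, that density includes the problem of the time planar Brownian
motion spends in a quadrant, posed by Bingham and Doney \cite{BD}.

\begin{thebibliography}{99}
\bibitem{Bouchaud} J.-P. Bouchaud, J. Phys. I (France) {\bf 2}, 1705 (1992).
\bibitem{BB} G. Bel and E. Barkai, Phys. Rev. Lett. {\bf 94}, 240602 (2005);
arXiv:cond-mat/0502154.
\bibitem{Lamperti} J. Lamperti, Trans. Am. Math. Soc. {\bf 88}, 380 (1958).
\bibitem{RB} A. Rebenshtok and E. Barkai, Phys. Rev. Lett. {\bf 99}, 210601 (2007).
\bibitem{DGB} T. Dessertaine, C. Godr\`eche, and J.-P. Bouchaud, arXiv:2204.11228.
\bibitem{BPY} M. Barlow, J. Pitman, and M. Yor, in {\it S\'eminaire de
Probabilit\'es XXIII}, Lecture Notes in Math. {\bf 1372}, 294 (Springer, 1989).
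\bibitem{Sera} T. Sera, arXiv:1810.04571.
\bibitem{Yamato} K. Yamato, arXiv:2605.23659.
\bibitem{Sanders} L. P. Sanders, M. A. Lomholt, L. Lizana, K. Fogelmark,
R. Metzler, and T. Ambj\"ornsson, arXiv:1311.3790.
\bibitem{TM} T. Takaguchi and N. Masuda, arXiv:1011.4445.
\bibitem{BMR} L. Beghin, C. Macci, and C. Ricciuti, arXiv:1912.09432.
\bibitem{LWK} J. S. Liu, W. H. Wong, and A. Kong, Biometrika {\bf 81}, 27 (1994).
\bibitem{Bertoin} J. Bertoin, {\it Subordinators: Examples and Applications},
Lecture Notes in Math. {\bf 1717} (Springer, 1999).
\bibitem{MO} S. A. Molchanov and E. Ostrovskii, Theory Probab. Appl. {\bf 14},
128 (1969).
\bibitem{Halperin} I. Halperin, Acta Sci. Math. (Szeged) {\bf 23}, 96 (1962).
\bibitem{GLS} G. Gripenberg, S.-O. Londen, and O. Staffans, {\it Volterra
Integral and Functional Equations} (Cambridge University Press, 1990), Ch.~2.
\bibitem{Lamperti2} J. Lamperti, Trans. Am. Math. Soc. {\bf 104}, 62 (1962).
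\bibitem{FOT} M. Fukushima, Y. Oshima, and M. Takeda, {\it Dirichlet Forms and
Symmetric Markov Processes}, 2nd ed. (de Gruyter, 2011), Sec.~4.4.
\bibitem{KM} T. Kato and K. Masuda, J. Math. Soc. Japan {\bf 30}, 169 (1978).
\bibitem{Lomholt} M. A. Lomholt, L. Lizana, R. Metzler, and T. Ambj\"ornsson,
Phys. Rev. Lett. {\bf 110}, 208301 (2013).
\bibitem{AAR} G. E. Andrews, R. Askey, and R. Roy, {\it Special Functions}
(Cambridge University Press, 1999), Secs.~2.4 and 3.6. Equation (\ref{hahn}) is
the limit $a_4\to\infty$ of Eq.~(\ref{wilson}).
\bibitem{Olshanski} G. Olshanski, arXiv:math/9810014.
\bibitem{Hawkes} J. Hawkes, Z. Wahrsch. Verw. Gebiete {\bf 37}, 243 (1977).
\bibitem{Ellis} R. S. Ellis, {\it Entropy, Large Deviations, and Statistical
Mechanics} (Springer, 1985).
\bibitem{BD} N. H. Bingham and R. A. Doney, J. Appl. Probab. {\bf 25}, 120 (1988).
\end{thebibliography}

\end{document}
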